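\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}

\def\x{{\sf x}}

\title{On the hardness of $k$-connected orientation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Durand de Gevigney \cite{DdG} proved that, for each $k \geq 3$, it is
  NP-complete to recognize the graphs that have a $k$-vertex-connected
  orientation, even among Eulerian graphs. We give a short proof that uses a
  single gadget on three vertices. We also give an Eulerian counterexample to
  Frank's orientation conjecture on $k+3$ vertices, the least possible number.
\end{abstract}

\section*{Introduction}

To \emph{orient} a graph is to choose a direction for each of its edges. How
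highly connected can the resulting digraph be? For arc-connectivity the answer
is classical: the graphs with a $k$-arc-connected orientation are exactly the
$2k$-edge-connected ones, by Robbins \cite{Robbins} for $k=1$ and by
Nash-Williams \cite{NW} in general.

For vertex-connectivity, Thomassen \cite{Thomassen1989} conjectured that every
sufficiently connected graph has a $k$-connected orientation. This was proved by
Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV}; see \cite{BBY} for
better bounds. Frank proposed an exact criterion. Say that a graph $G$ with more
than $k$ vertices is \emph{weakly $2k$-connected} if it cannot be disconnected by
deleting a set $U$ of vertices and a set $F$ of edges with $2|U|+|F|<2k$.

\begin{conj}[Frank \cite{Frank}]\label{frank}
  The graphs that have a $k$-connected orientation are exactly the weakly
  $2k$-connected graphs.
\end{conj}

Thomassen \cite{Thomassen2015} confirmed the case $k=2$. For every $k \geq 3$,
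Durand de Gevigney \cite{DdG} refuted the conjecture and showed that the
existence of a $k$-connected orientation is NP-complete to decide, in both cases
even for Eulerian graphs. We give shorter proofs of these results. The only
outside result we use is the NP-completeness of monotone
\textsc{Not-All-Equal $3$-Sat}.

Several ideas are taken from \cite{DdG}: reducing from \textsc{Not-All-Equal
$3$-Sat}, orienting parallel edges oppositely, representing a variable by a cycle
that vertices of degree $2k$ force to be a circuit, and reading the direction of
this circuit at a small cut. Our counterexample, like those of \cite{DdG}, forces
a path to cross a cut twice in the same direction. The other closest work is the
reduction of H\"orsch and Szigeti \cite{HS} for $2$-connected orientations of
mixed graphs, in which some arcs are prescribed. It already uses the monotone
problem and variable cycles through one vertex of a central triangle.

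The simplification comes from choosing the graph of doubled edges so that all its
small separators can be listed. Only these separators matter, and each gives one
explicit condition on the orientation. Both directions of the reduction then come
from the same list, and the arguments with fans and Menger's theorem in \cite{DdG}
and \cite{HS} are not needed. The construction is smaller too. The arXiv version
of \cite{DdG} uses six vertices for each occurrence of a variable, further
vertices for clauses and variables, and a final correction of parities. We use
three vertices for each occurrence and $k$ others in all. A clause is just a cycle
on existing vertices, and the graph is Eulerian from the start.

Section \ref{pre} fixes the terminology and records an observation on parallel
edges. Section \ref{ce} gives the counterexamples to Conjecture \ref{frank}.
Section \ref{npc}, which does not depend on Section \ref{ce}, contains the
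reduction.

\section{Preliminaries}\label{pre}

As in \cite{DdG}, parallel edges and arcs are allowed. A graph is \emph{Eulerian}
if it is connected and all its degrees are even. A \emph{circuit} is a directed
cycle. A digraph $D$ is \emph{$k$-connected} if it has more than $k$ vertices and
$D-S$ is strongly connected for every set $S$ of fewer than $k$ vertices. For
disjoint vertex sets $X$ and $Y$ of a graph, $d(X,Y)$ is the number of edges
between them.

Let $G$ be a graph and $H$ a simple graph on the same vertices, such that $G$
contains at least two copies of every edge of $H$. An orientation of $G$ is
\emph{$H$-symmetric} if it contains both arcs $uv$ and $vu$ for every edge $uv$
of $H$.

\begin{prop}\label{sym}
  \begin{enumerate}[(i)]
    \item If $G$ has a $k$-connected orientation, then it has one that is
      $H$-symmetric.
    \item Let $D$ be an $H$-symmetric orientation and $S$ a set of vertices. If
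      $H-S$ is connected, then $D-S$ is strongly connected. If $H-S$ has two
      components, then $D-S$ is strongly connected if and only if it has an arc
      in each direction between them.
  \end{enumerate}
\end{prop}
\begin{proof}
  For (i), give opposite directions to two copies of each edge of $H$. No vertex
  loses an out-neighbor, so $k$-connectivity is preserved. For (ii), note that
  each component of $H-S$ induces a strongly connected subdigraph of $D-S$.
\end{proof}

\section{Counterexamples}\label{ce}

For $k \geq 3$, let $B_k$ have $k+3$ vertices, six of which are named
$x_1,\dots,x_5$ and $y$. Any two vertices are joined by two parallel edges, with
the following exceptions:
\begin{center}
  \begin{tabular}{ll}
    no edge:     & $x_1x_5$, \ $x_2x_4$, \ $x_3y$;\\
    one edge:    & $x_1x_2$, \ $x_2x_3$, \ $x_3x_4$, \ $x_4x_5$;\\
    three edges: & $x_1y$, \ $x_5y$.
  \end{tabular}
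\end{center}

\begin{prop}
  For every $k \geq 3$, the graph $B_k$ is an Eulerian counterexample to
  Conjecture \ref{frank}.
\end{prop}
\begin{proof}
  The vertices $x_2,x_3,x_4$ have degree $2k$, the vertices $x_1,x_5$ have degree
  $2k+2$, and the others have degree $2k+4$. So $B_k$ is Eulerian.

  To prove weak $2k$-connectivity we may replace the two triple edges by double
  edges, after which all degrees are still at least $2k$. We must show that
  $d(X,Y) \geq 2k-2|U|$ for every partition of the vertices into $U,X,Y$ with
  $1 \leq |X| \leq |Y|$. If $|X|=1$, this holds because at most $2|U|$ edges join
  $X$ to $U$. Let $|X| \geq 2$, so that $(|X|-2)(|Y|-3) \geq 0$. Every vertex has
  at most one non-neighbor, and hence
  \[
    d(X,Y) \geq |X|(|Y|-1) \geq 2(|X|+|Y|-3) = 2k-2|U|.
  \]

  Now let $D$ be a $k$-connected orientation of $B_k$. For $i=2,3,4$, deleting the
  $k-1$ vertices doubly joined to $x_i$ leaves only the edges $x_{i-1}x_i$ and
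  $x_ix_{i+1}$ at $x_i$. One of them must enter $x_i$ and the other must leave it.
  Thus $x_1x_2x_3x_4x_5$ is a directed path of $D$, in one direction or the
  other. Delete the $k-1$ vertices other than $x_1,x_2,x_4,x_5$. The only edges
  between $\{x_1,x_4\}$ and $\{x_2,x_5\}$ are $x_1x_2$ and $x_4x_5$, and they
  cross in the same direction. This contradicts the $k$-connectivity of $D$.
\end{proof}

No counterexample has fewer vertices.

\begin{prop}
  Every weakly $2k$-connected graph on at most $k+2$ vertices has a $k$-connected
  orientation.
\end{prop}
\begin{proof}
  Use both directions on every multiple edge. Orient the single edges so that, at
  each vertex, the numbers of entering and leaving ones differ by at most one. (To
  do so, join a new vertex to the vertices meeting an odd number of single edges
  and follow Euler tours.) Call this orientation $D$. If a vertex is joined to $p$
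  vertices by multiple edges and to $s$ vertices by single edges, then
  $2p+s \geq 2k$ by weak $2k$-connectivity. So it has at least
  $p+\lfloor s/2 \rfloor \geq k$ out-neighbors, and at least $k$ in-neighbors.

  Suppose that $|S|<k$ and that the vertices of $D-S$ split into nonempty sets $X$
  and $Y$ with no arc from $X$ to $Y$. Counting the out-neighbors of a vertex of
  $X$ gives $|X|+|S| \geq k+1$. Counting the in-neighbors of a vertex of $Y$ gives
  $|Y|+|S| \geq k+1$, so $|Y| \geq 2$. Then there are at least $k+3$ vertices, a
  contradiction.
\end{proof}

\section{NP-completeness}\label{npc}

We now come to the main theorem.

\begin{theo}[Durand de Gevigney \cite{DdG}]\label{main}
  For each fixed $k \geq 3$, it is NP-complete to decide whether a given graph has
  a $k$-connected orientation, even if the graph is Eulerian.
\end{theo}

An instance $\Pi$ of monotone \textsc{Not-All-Equal $3$-Sat} is a list of clauses,
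each a triple of unnegated variables, repetitions being allowed. An assignment
\emph{satisfies} $\Pi$ if every clause contains a true and a false variable.
Deciding whether such an assignment exists is NP-complete \cite{Schaefer}. An
\emph{occurrence} is a position in a clause. We assume that every variable has an
occurrence.

\medskip

We first define a simple graph $H$ (see Figure \ref{gadget}). Start with a
triangle $abr$. For each occurrence $i$, add three new vertices $u_i,v_i,w_i$, the
path
\[
  P_i = a\,u_i\,v_i\,w_i\,b
\]
and the chord $av_i$. Finally, add a set $M$ of $k-3$ vertices, each adjacent to
all other vertices.

The graph $G$ is obtained by doubling every edge of $H$ and then adding the
following cycles, all made of new edges:
\begin{itemize}
  \item for each variable $\x$, with occurrences $i_1,\dots,i_d$, the cycle
    \[
      \Delta_\x = r\,u_{i_1}w_{i_1}\,u_{i_2}w_{i_2} \cdots u_{i_d}w_{i_d}\,r;
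    \]
  \item for each clause, with occurrences $h,i,j$, the cycle
    $a\,v_h\,v_i\,v_j\,a$.
\end{itemize}
Doubling edges and adding cycles makes all degrees even, so $G$ is Eulerian. We
call $v_hv_i$ and $v_iv_j$ the two \emph{clause edges} of their clause. For an
occurrence $i$ of $\x$, let $e_i$ be the edge of $\Delta_\x$ at $u_i$ other than
$u_iw_i$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[
      vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=7mm},
      dbl/.style={line width=2pt}]
    \node[vx] (a) at (0,0) {$a$};
    \node[vx] (u) at (2.3,0) {$u_i$};
    \node[vx] (v) at (4.6,0) {$v_i$};
    \node[vx] (w) at (6.9,0) {$w_i$};
    \node[vx] (b) at (9.2,0) {$b$};
    \draw[dbl] (a) -- (u);
    \draw[dbl] (u) -- (v);
    \draw[dbl] (v) -- (w);
    \draw[dbl] (w) -- (b);
    \draw[dbl] (a) to[bend right=35] (v);
    \draw (u) -- node[left] {$e_i$} (1.3,1.5);
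    \draw (u) to[bend left=40] node[above] {$\Delta_\x$} (w);
    \draw (w) -- (7.9,1.5);
    \draw[dashed] (v) -- (4.2,-1.5);
    \draw[dashed] (v) -- (5.4,-1.5);
  \end{tikzpicture}
  \caption{The gadget of an occurrence $i$ of $\x$, with $M$ and the triangle
  $abr$ omitted. Thick edges belong to $H$ and are doubled in $G$. Thin edges
  belong to $\Delta_\x$, and dashed edges to the cycle of the clause.}
  \label{gadget}
\end{figure}

The small separators of $H$ are easy to list.

\begin{prop}\label{separators}
  If $|S|<k$ and $H-S$ is disconnected, then $S = M \cup T$, where either
  $T=\{a,b\}$ or $T$ appears in the table below for some occurrence $i$ of a
  variable $\x$. For each row, $H-(M \cup T)$ has exactly two components, one of
  which is $X$.
  \begin{center}
    \upshape
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{c|c|l}
      $T$ & $X$ & edges of $G-(M \cup T)$ with exactly one end in $X$\\
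      \hline
      $\{a,v_i\}$ & $\{u_i\}$     & the two edges of $\Delta_\x$ at $u_i$\\
      $\{v_i,b\}$ & $\{w_i\}$     & the two edges of $\Delta_\x$ at $w_i$\\
      $\{a,w_i\}$ & $\{u_i,v_i\}$ & $e_i$ and the clause edges at $v_i$
    \end{tabular}
  \end{center}
\end{prop}
\begin{proof}
  The vertices of $M$ are adjacent to all others, so $M \subseteq S$, and
  $T = S \setminus M$ has at most two vertices. Assume $T \neq \{a,b\}$. What
  remains of the triangle $abr$ lies in one component of $H-S$. A vertex outside
  this component is an inner vertex of some $P_i$, and $T$ must contain a vertex
  of $P_i$ on each side of it. So $T$ is a pair of non-consecutive vertices of
  $P_i$. The chord $av_i$ rules out $\{u_i,w_i\}$ and $\{u_i,b\}$, which leaves the
  three pairs in the table. Each of them cuts off exactly the vertices lying
  between its two members on $P_i$. The last column is read off from the
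  definition of $G$.
\end{proof}

This list describes all the $k$-connected $H$-symmetric orientations.

\begin{prop}\label{description}
  An $H$-symmetric orientation $D$ of $G$ is $k$-connected if and only if
  \begin{enumerate}[(a)]
    \item every cycle $\Delta_\x$ is a circuit, and
    \item for every occurrence $i$, some clause edge leaves $v_i$ if $e_i$ enters
      $u_i$, and some clause edge enters $v_i$ if $e_i$ leaves $u_i$.
  \end{enumerate}
\end{prop}
\begin{proof}
  By Proposition \ref{sym}(ii), we need only test the sets $S=M \cup T$ of
  Proposition \ref{separators}, and a row of the table passes the test exactly
  when one of the listed edges enters $X$ and another leaves $X$. For the first
  two rows, taken over all $i$, this is (a). For the third row it is (b).

  The remaining case $T=\{a,b\}$ adds no condition. Indeed, if (a) holds, then
  every $u_i$ and every $w_i$ lies on a circuit of $D-S$ through $r$, and $v_i$ is
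  joined to $u_i$ in both directions. So $D-S$ is strongly connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The problem is in NP, since an orientation can be checked by deleting each of
  the polynomially many sets of fewer than $k$ vertices. The Eulerian graph $G$ is
  built from $\Pi$ in polynomial time. By Propositions \ref{sym}(i) and
  \ref{description}, it remains to show that $\Pi$ is satisfiable if and only if
  the cycles added to the doubled graph $H$ can be oriented so that (a) and (b)
  hold.

  The orientations of the cycles $\Delta_\x$ that satisfy (a) correspond to the
  assignments: let $\x$ be true if $\Delta_\x$ is directed in the order in which it
  was written, and false otherwise. Give each vertex $v_i$ the value of the
  variable at occurrence $i$. Then $e_i$ enters $u_i$ exactly when $v_i$ is true,
  and (b) becomes:
  \begin{equation}
    \begin{gathered}
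      \text{every true $v_i$ is the tail of a clause edge,}\\
      \text{and every false $v_i$ is the head of a clause edge.}
    \end{gathered}
    \tag{$\ast$}
  \end{equation}

  Consider a clause, with clause edges $v_hv_i$ and $v_iv_j$. Two arcs have at
  most two tails and at most two heads, so $(\ast)$ fails if $v_h,v_i,v_j$ all have
  the same value. If they do not, orient $v_hv_i$ so that $(\ast)$ holds at $v_h$,
  and $v_iv_j$ so that it holds at $v_j$. One of these two edges has ends of
  different values. It is directed from its true end to its false end, so $(\ast)$
  holds at $v_i$ as well. The two edges of the clause cycle at $a$ may be oriented
  arbitrarily.

  Hence the clause edges can be oriented to meet $(\ast)$ if and only if the
  assignment satisfies $\Pi$.
\end{proof}

\end{document}
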